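\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand\bE{{\mathbb E}}
\newcommand\bN{{\mathbb N}}
\newcommand\bP{{\mathbb P}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\cB{\mathcal{B}}
\newcommand\cF{\mathcal{F}}
\newcommand\1{{\bf 1}}

\title[Prescribing the quadratic variation of Brownian motion]{Prescribing the Quadratic Variation of Brownian Motion: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Davis, Ob\l\'oj and Siorpaes that every measurable increasing process started at zero is the pathwise quadratic variation of Brownian motion along some refining sequence of random partitions. We select the partitions by minimising over finitely many subsets of a dyadic grid, so no covering or section theorem is needed. We also determine exactly when the $n$-th partition can be made to look at most $2^{-n}$ into the future.
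\end{abstract}

\maketitle

\section{Introduction}

F\"ollmer \cite{fol81} showed that It\^o's formula holds for a single continuous path $x$ once the quadratic sums
\begin{equation}\label{QV}
\langle x\rangle^{\pi}_t:=\sum_{t_i\in\pi}(x_{t_{i+1}\wedge t}-x_{t_i\wedge t})^2
\end{equation}
converge to a continuous limit along a sequence of partitions $\pi=\pi_n$ with vanishing mesh. Davis, Ob\l\'oj and Siorpaes \cite{DOS} extended this calculus to local times, and proved that the limit is entirely at the mercy of the partitions: for a Brownian motion $B$ and any measurable increasing $[0,\infty]$-valued process $A$ with $A_0=0$, there are refining random partitions such that
\[
\langle B\rangle^{\pi_n}_t\to A_t\quad\text{for all }t\geq0,\text{ a.s.}
\]
This result, \cite[Theorem 7.4]{DOS}, is our subject. It is the starting point of later discussions of invariance under a change of partitions, see Das and Schied \cite{DaSc26} and Das and Esser \cite{DaEs26}. The only proof we know of is the original one, which fills the appendix of \cite{DOS}. It combines the law of the iterated logarithm with a measurable version of Vitali's covering theorem, obtained by repeated use of the section theorem, and then carries measurability through a chain of operations on random partitions.

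We avoid all of this by never \emph{constructing} a good partition measurably. Instead we take the best one among the subsets of a fine deterministic grid. This is a finite choice, so it is measurable, and to see that it is good one only needs an existence statement for each path separately. The grid also makes the sequence refining once we pass to a subsequence. The one property of Brownian motion required is that its $2$-variation is infinite, and we prove this by showing that a certain variance vanishes.

Three earlier sources of ideas should be acknowledged. First, the infinite $2$-variation is due to L\'evy \cite[p.~190]{le65}, with proofs in Freedman \cite[p.~48]{fre83} and Taylor \cite{tay72}. Deducing such a statement from scaling and superadditivity is not new either: Pratelli \cite{pra11} does so for fractional Brownian motion, with the help of the ergodic theorem. Second, the subdivision in Lemma \ref{Dense} is Freedman's \cite[p.~47]{fre83}, and is traced in \cite{DaEs26} to Besicovitch and Schoenberg \cite{BeSc61}. Third, from \cite[Section 7]{DOS} we keep the ideas of dividing a large quadratic sum by an integer, and of matching $A$, up to errors controlled by the Borel--Cantelli lemma, on a dense set containing its jumps. We prove all of these facts below.

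One clause of \cite[Theorem 7.4]{DOS} needs a correction. The theorem allows $\pi_n$ to contain arbitrary given random partitions $\bar\pi_n$, and adds that for adapted $A$ each point of $\pi_n$ becomes a stopping time when shifted by $2^{-n}$. This addition can fail, both for arbitrary $\bar\pi_n$ and for $A$ adapted but not progressively measurable. We prove it in every case in which it is true, and we prove the rest of the theorem as stated.

Section \ref{sec-not} fixes the notation, Section \ref{sec-main} contains the theorem and its proof, and Section \ref{sec-delay} shows that the hypotheses of the last clause are the right ones.

\section{Partitions and quadratic sums}\label{sec-not}

We work on a complete probability space $(\Omega,\cF,\bP)$ with a filtration $(\cF_t)_{t\geq0}$ satisfying the usual conditions. We write $\bN=\{0,1,\dots\}$, $D_n:=2^{-n}\bN$ and $D:=\bigcup_nD_n$; `increasing' means non-decreasing. As in \cite{DOS}, the space $[0,\infty]$ carries the distance $d(a,b):=|e^{-a}-e^{-b}|$, which is at most $|a-b|$ for finite $a,b$.

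A \emph{partition} is a subset of $[0,\infty)$ which contains $0$ and is finite on compacts. We identify it with its increasing enumeration,\footnote{If the set is finite, the remaining terms are set to $\infty$.} and call the intervals between consecutive points its \emph{cells}. A partition $\pi=(\tau^i)_{i\in\bN}$ depending on $\omega$ is \emph{random} if the $\tau^i$ are random variables. We say that it has \emph{delay} $\delta\geq0$ if each $\tau^i+\delta$ is a stopping time, i.e.\ if each $\tau^i$ is a stopping time of $\cF^\delta:=(\cF_{t+\delta})_{t\geq0}$. Delay $\delta$ implies any larger delay, and the partitions with delay $0$ are called \emph{optional}.

If the finite values of countably many $\cF^\delta$-stopping times $(\sigma_j)_j$ form a partition $(\tau^i)_i$, then this partition has delay $\delta$, because
\begin{equation}\label{Enum}
\{\tau^i\leq t\}=\bigcup_{j_0,\dots,j_i}\{\sigma_{j_0}<\dots<\sigma_{j_i}\leq t\}\in\cF_{t+\delta}.
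\end{equation}
In particular, delay $\delta$ is preserved by finite unions.

Let $x$ be a continuous function. We denote by $w_T(x,\delta)$ the maximum of $|x_t-x_s|$ over $s,t\in[0,T]$ with $|t-s|\leq\delta$. Given $s<t$ and a finite set $S\subseteq(s,t)$, let $Q_{s,t}(x,S)$ be the sum of the squared increments of $x$ along $\{s\}\cup S\cup\{t\}$, and let
\[
V_{s,t}(x):=\sup_SQ_{s,t}(x,S)\in[0,\infty].
\]
Since $Q_{s,t}(x,S)$ depends continuously on the points of $S$, the supremum may be restricted to the countably many finite $S\subseteq D$. Thus $V_{s,t}$ is a measurable function of the path.

\section{Prescribing the quadratic variation}\label{sec-main}

We can now state the main result.

\begin{theorem}\label{Main}
Let $B$ be a Brownian motion, $A$ a jointly measurable increasing process with values in $[0,\infty]$ and $A_0=0$, and $(\bar\pi_n)_{n\in\bN}$ any random partitions. There exist random partitions $\pi_0\subseteq\pi_1\subseteq\cdots$ with $D_n\cup\bar\pi_n\subseteq\pi_n$ such that, for all $\omega$ outside a null set,
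\begin{enumerate}[\rm(i)]
\item $\langle B\rangle^{\pi_n}_t\to A_t$ for every $t\in[0,\infty)$;
\item the convergence is uniform, for the distance $d$, on every compact interval on which the restriction of $A(\omega)$ is continuous.
\end{enumerate}
Moreover,
\begin{enumerate}[\rm(i)]
\setcounter{enumi}{2}
\item if $B$ is adapted, $A$ is progressively measurable and $\bar\pi_0\cup\dots\cup\bar\pi_n$ has delay $2^{-n}$ for all $n$, then each $\pi_n$ can be chosen with delay $2^{-n}$.
\end{enumerate}
\end{theorem}

The hypothesis on $A$ in (iii) holds if $A$ is adapted and right- or left-continuous. The one on $(\bar\pi_n)_n$ holds if these partitions are optional, and in particular if none are prescribed. We prepare the proof with two lemmas.

\begin{lemma}[L\'evy]\label{Levy}
Almost surely, $V_{s,t}(B)=\infty$ for all $0\leq s<t$.
\end{lemma}

\begin{proof}
Fix $s<t$ with midpoint $r$, and set $V:=V_{s,t}(B)$, $V':=V_{s,r}(B)$ and $V'':=V_{r,t}(B)$. Concatenating partitions gives $V\geq V'+V''$. The variables $V'$ and $V''$ are independent and, by Brownian scaling, each has the law of $V/2$. Hence $Y:=e^{-V/2}$ satisfies
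\[
\bE[Y^2]=\bE[e^{-V}]\leq\bE[e^{-V'}]\,\bE[e^{-V''}]=\bE[Y]^2 .
\]
So $Y$ has zero variance, and $V$ is a.s.\ equal to a constant in $[0,\infty]$. The constant is $\infty$, since $V\geq(B_t-B_s)^2$ exceeds any given number with positive probability. This holds a.s.\ for all rational $s<t$ at once, and then for all $s<t$ because $V_{s,t}$ increases with the interval.
\end{proof}

\begin{lemma}\label{Dense}
If $x$ is continuous and $V_{s,t}(x)=\infty$, then the numbers $Q_{s,t}(x,S)$, with $S\subseteq D\cap(s,t)$ finite, are dense in $[0,\infty)$.
\end{lemma}

\begin{proof}
By continuity we may drop the requirement $S\subseteq D$. The resulting set $R$ of values is unbounded, and $r/k\in R$ whenever $r\in R$ and $k\geq1$ is an integer. Indeed, between consecutive points $u<v$ with $x_u\neq x_v$, insert the first times after $u$ at which $x$ reaches the levels $x_u+i(x_v-x_u)/k$, $0<i<k$. This splits the increment into $k$ equal ones, and so divides its contribution by $k$. Now given $y>0$ and a positive $r\in R$, the choice $k=\lceil r/y\rceil$ yields $ry/(r+y)\leq r/k\leq y$. Letting $r\to\infty$ in $R$ shows that $y$ lies in the closure of $R$.
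\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
We may assume the hypotheses of (iii). Otherwise we pass to the constant filtration $\cF_t:=\cF$, for which they hold automatically.\footnote{We never use that the increments of $B$ are independent of the filtration.}

\textit{Step 1: the choice of partitions.}
Let $(q_j)_{j\in\bN}$ enumerate the positive rationals, and set $\sigma_j:=\inf\{t:A_t>q_j\}$. These are stopping times, since $\{\sigma_j<t\}=\bigcup_{r\in\bQ\cap[0,t)}\{A_r>q_j\}$. Every discontinuity time $t$ of $A(\omega)$ is one of the $\sigma_j(\omega)$: take $q_j$ strictly between $A_{t-}$ and $A_{t+}$, where $A_{0-}:=0$. Define the refining partitions
\[
G_n:=D_n\cup\{\sigma_j:j\leq n,\ \sigma_j<\infty\}.
\]
Fix $m\geq n$. In each cell $[s,t]$ of $G_n$ choose, among the finitely many sets $S\subseteq D_m\cap(s,t)$, one which minimises
\begin{equation}\label{Err}
\big|Q_{s,t}(B,S)-(A_t\wedge n-A_s\wedge n)\big| ,
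\end{equation}
breaking ties by a fixed enumeration of the finite subsets of $D$. Let $\pi_{n,m}$ be the union of $G_n$ and all the chosen sets, so that
\begin{equation}\label{Sandwich}
G_n\subseteq\pi_{n,m}\subseteq G_m .
\end{equation}

We claim that $\pi_{n,m}$ is a random partition with delay $2^{-n}$. Fix $u\in D_m$, set $v:=u+2^{-n}$, and let $[s,t]$ be the cell of $G_n$ with $s\leq u<t$. Then $t\leq v$, and $s,t$ are Borel functions of $\sigma_0\wedge v,\dots,\sigma_n\wedge v$. So $s$ and $t$ are $\cF_v$-measurable and, by progressive measurability, so are $A_s,A_t,B_s,B_t$. The choice in this cell is made by comparing finitely many Borel functions of these six variables and of $(B_r)_{r\in D_m\cap[0,v]}$. Hence the event that $u$ is chosen belongs to $\cF_v$, and the time equal to $u$ on this event and to $\infty$ elsewhere is an $\cF^{2^{-n}}$-stopping time. The finite values of these times, together with $G_n$, make up $\pi_{n,m}$, so the claim follows from \eqref{Enum}.

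\textit{Step 2: convergence.}
Since $A_0=0$, the random variable
\[
e_{n,m}:=\max_{t\in G_n\cap[0,n]}\big|\langle B\rangle^{\pi_{n,m}}_t-A_t\wedge n\big|
\]
is at most the sum of the minima of \eqref{Err} over the finitely many cells of $G_n$ in $[0,n]$. By Lemmas \ref{Levy} and \ref{Dense}, a.s.\ each of these minima tends to $0$ as $m\to\infty$. We can thus pick a deterministic $m(n)\geq n$ with $\bP(e_{n,m(n)}>2^{-n})\leq2^{-n}$, and we set $\pi'_n:=\pi_{n,m(n)}$. By the Borel--Cantelli lemma $e_{n,m(n)}\to0$ a.s., and we fix an $\omega$ for which this holds.

Let $a^n_t$ be the value of $\langle B\rangle^{\pi'_n}$ at the last point of $\pi'_n$ in $[0,t]$. Then $a^n$ is increasing, and it differs from $\langle B\rangle^{\pi'_n}$ on $[0,T]$ by at most $w_T(B,2^{-n})^2$, which tends to $0$. We know that $a^n_t\to A_t$ for all $t$ in the dense set $G:=\bigcup_nG_n$. If $t\notin G$, then $t>0$ and $A$ is continuous at $t$. For $g<t<g'$ with $g,g'\in G$ we have
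\[
A_g\leq\liminf_na^n_t\leq\limsup_na^n_t\leq A_{g'},
\]
and letting $g\uparrow t$, $g'\downarrow t$ gives $a^n_t\to A_t$. So (i) holds for $(\pi'_n)_n$. So does (ii), by applying to $e^{-a^n}$ P\'olya's theorem: monotone functions which converge pointwise on a compact interval to a continuous function converge uniformly.

\textit{Step 3: refining and inserting points.}
Let $\rho_n:=\bar\pi_0\cup\dots\cup\bar\pi_n$, and let $N_n<\infty$ be the number of its points in $[0,n]$. As $B$ is continuous, we can choose inductively integers $0\leq k_0<k_1<\cdots$ such that
\begin{equation}\label{Fast}
k_{n+1}\geq m(k_n)\quad\text{and}\quad\bP\big(2N_nw_n(B,2^{-k_n})^2>2^{-n}\big)\leq2^{-n}.
\end{equation}
Set $\pi_n:=\pi'_{k_n}\cup\rho_n$. Since $k_n\geq n$, this partition contains $D_n\cup\bar\pi_n$ and has delay $2^{-n}$. The sequence is refining, because \eqref{Sandwich} gives
\[
\pi'_{k_n}\subseteq G_{m(k_n)}\subseteq G_{k_{n+1}}\subseteq\pi'_{k_{n+1}}.
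\]
Finally, inserting one point $r$ into a cell $[u,v]$ changes the sum \eqref{QV} by $-2(x_{r\wedge t}-x_{u\wedge t})(x_{v\wedge t}-x_{r\wedge t})$, which vanishes if $r\geq t$. Inserting the points of $\rho_n$ one at a time, we get
\[
\sup_{t\leq n}\big|\langle B\rangle^{\pi_n}_t-\langle B\rangle^{\pi'_{k_n}}_t\big|\leq2N_nw_n(B,2^{-k_n})^2 .
\]
The right side tends to $0$ a.s.\ by \eqref{Fast} and the Borel--Cantelli lemma, so (i) and (ii) pass from $(\pi'_{k_n})_n$ to $(\pi_n)_n$.
\end{proof}

The law of $B$ entered only through Lemma \ref{Levy}. Theorem \ref{Main} therefore holds for every continuous process whose paths a.s.\ have infinite $2$-variation on every interval. This covers the extension noted after \cite[Theorem 7.4]{DOS} and, when $\Omega$ is a single point, the deterministic \cite[Theorem 7.1]{DOS}.\footnote{Extend the path beyond $[0,1]$ by reflection, and the increasing function by a constant.}

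\section{Anticipation in the partitions}\label{sec-delay}

This section is not needed for Theorem \ref{Main}. Its purpose is to show that item (iii) reaches every case in which its conclusion is possible.

\begin{proposition}\label{Sharp}
In the setting of Theorem \ref{Main}, let $B$ be adapted. The partitions $\pi_n$ can be chosen with delay $2^{-n}$ if and only if
\begin{enumerate}[\rm(a)]
\item $A$ is progressively measurable, and
\item there are refining random partitions $\rho_n\supseteq\bar\pi_n$ with delay $2^{-n}$.
\end{enumerate}
\end{proposition}

\begin{proof}
If (a) and (b) hold, apply Theorem \ref{Main} with $\rho_n$ in place of $\bar\pi_n$. Conversely, given such $\pi_n$, item (b) holds with $\rho_n:=\pi_n$. The process $\langle B\rangle^{\pi_n}$ is continuous and adapted to $\cF^{2^{-n}}$. Let $Y:=\limsup_n\langle B\rangle^{\pi_n}$, and let $\cB$ denote the Borel sets. For $0<\varepsilon<T$, the restriction of $Y$ to $[0,T-\varepsilon]\times\Omega$ is $\cB\otimes\cF_T$-measurable, and $Y_T$ is measurable for $\bigcap_n\cF_{T+2^{-n}}=\cF_T$. Thus $Y$ is progressively measurable. Now $A=Y$ outside $[0,\infty)\times Z$ for some null set $Z$. On $[0,\infty)\times Z$ the jointly measurable process $A$ is $\cB\otimes\cF_0$-measurable, since $\cF_0$ contains every subset of $Z$. This proves (a).
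\end{proof}

Neither condition follows from the assumptions made in \cite{DOS}.

\begin{example}
Each of {\rm(a)} and {\rm(b)} can fail although $A$ is adapted.
\end{example}

Let $U$ be uniform on $(0,1)$ and independent of $B$, and let $(\cF_t)_t$ be the usual augmentation of the filtration of $B$, so that $U$ is independent of $\cF_\infty$. With $\tau:=\inf\{t:|B_t|=1\}$, the process
\[
A_t:=U\1_{\{t=\tau\}}+\1_{\{t>\tau\}}
\]
is increasing and jointly measurable, and it is adapted because $\bP(\tau=t)=0$ for every $t$. However $A_\tau=U$ is not $\cF_\infty$-measurable, so (a) fails. Next, whatever $A$ is, take $\bar\pi_n:=\bN\cup\{U\}$. The points of a partition with a delay are $\cF_\infty$-measurable, so each of them equals $U$ with probability zero, and (b) fails.

\end{document}
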